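# Roth's Theorem over Arithmetic Function Fields: Exponent 2 and Below

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a finitely generated field of positive transcendence degree over $\mathbb Q$, with an ample polarization, the term $\epsilon h$ in Roth's theorem can usually be replaced by $O(\log h)$, or even by $-\delta h$. The divisors for which the latter is possible are determined. The constants are effective.

---

Let $K$ be an arithmetic function field, that is, a finitely generated extension of $\mathbb Q$, and let $d$ be its transcendence degree. Moriwaki [2000] attached to each big polarization $(B;\mathcal M)$ of $K$ a measure space of places $(M_K,\mu)$ and a height $h_K$. Vojta proved Roth's theorem for these heights.

**Theorem 0.1** ([Vojta 2021], Thm. 4.3). *Let $S\subseteq M_K$ have finite measure, let $D$ be a reduced effective divisor on $\mathbb P^1_K$, let $\epsilon>0$, and let $c\in\mathbb R$. Then $m_S(D,\xi)\le(2+\epsilon)h_K(\xi)+c$ for all but finitely many $\xi\in K$.*

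His proof is ineffective. The theorem has since been carried over to a class of adelic curves [Dolce and Zucconi 2021], and the number of exceptions has been bounded [Dolce 2023], [Li and Zhao 2026]. Over number fields, effective forms of Vojta's conjecture were announced in December 2026 (see the introduction to arXiv:2612.27652); they are not used here.

In all of this work the exponent is $2+\epsilon$. Over number fields, Dirichlet's theorem rules out exponents below 2, and Lang [1965] conjectured that $\epsilon h$ can be replaced by $O(\log h)$. This paper shows that the situation for $d\ge1$ is quite different.

Call a point of $D(\overline K)$ **geometrically rational** if it lies in $\mathbb P^1(K\overline{\mathbb Q})$. We will often assume the following condition, which holds whenever $\mathcal M$ is ample.

> **(P)** Every horizontal prime divisor $Y$ on $B$ has weight $h_M(Y)>0$.

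**Theorem 0.2.** *In the situation of Theorem 0.1, assume $d\ge1$ and* (P). *There are effective constants $C,\delta>0$ such that* (a) *and* (b) *hold for all $\xi\in K\setminus\operatorname{Supp}D$.*

(a) *If at most two points of $D$ are geometrically rational, then*
$$m_S(D,\xi)\le 2h_K(\xi)+C\log(2+h_K(\xi)).$$

(b) *If at most one point of $D$ is geometrically rational, and none has degree 2 over $K$, then*
$$m_S(D,\xi)\le(2-\delta)h_K(\xi)+C.$$

(c) *For every $D$ not covered by* (b), *there is an $S$ for which no inequality as in* (b) *holds.*

For example, $\sqrt[3]t$ has approximation exponent less than 2 over $\mathbb Q(t)$, for every $S$.

Theorem 0.2 comes from a result on arbitrary $D$. It involves the degree $\deg\xi\ll h_K(\xi)$ of $\xi$ as a rational function on $B_{\mathbb Q}$.

**Theorem 0.3.** *In the situation of Theorem 0.1, assume $d\ge1$. There are effective constants $C,c>0$ such that the following hold for all transcendental $\xi\in K\setminus\operatorname{Supp}D$, where $h=h_K(\xi)$ and $n=\deg\xi$.*

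(a) *We have $m_S(D,\xi)\le 2h+C\bigl(h/n+\sqrt{h\log 2n}\bigr)$, even if all vertical places are added to $S$.*

(b) *If* (P) *holds, then $m_S(D,\xi)\le 2h+C(h/n+\log 2n)$.*

(c) *If* (P) *holds and $D$ contains no effective divisor of degree 2 defined over $K$, then*
$$m_S(D,\xi)\le 2h+Ch/n-cn.$$

The logarithm in (b) and the hypothesis on $D$ in (c) are necessary.

There are two limitations. First, Theorem 0.3 says nothing new when $n$ is bounded, a range that includes Roth's theorem for number fields. Second, I do not know whether (P) can be dropped. Dropping it from Theorem 0.3c would give bounds on partial quotients of algebraic numbers far beyond Roth's theorem (Remark 7.4).

The proof uses the Wronskian of Steinmetz [1986] in place of the Thue–Siegel method. Wang [1996] used this Wronskian to prove an effective Roth theorem over geometric function fields; see also [Osgood 1985]. Together with a lemma on the logarithmic derivative, it gives Theorem 0.3a.

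The main difficulty is the case of near equality. There the Wronskian is almost a unit, and at every place the region where it is small falls into pieces indexed by the targets. The arithmetic Hodge index theorem leaves no room for three such pieces.

Several older ideas enter here. Regions where a derivative is small are used in the study of extremal deficiencies [Drasin 1987]. The energy computation is modeled on inequalities for non-overlapping domains [Nehari 1953]. Bost [1999] derived arithmetic connectedness theorems from the Hodge index theorem, and Bombieri and Cohen [1997] related heights of Padé approximants to heights on Jacobians.

Section 1 collects preliminaries, and Section 2 treats the Wronskian. Section 3 sets up potential theory on a curve. Sections 4 and 5 handle near equality with three targets and with two targets, respectively. Section 6 assembles the upper bounds, and Section 7 gives examples, which prove Theorem 0.2c.

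## §1. Notation and Preliminaries

We use the notation of [Vojta 2021, §3]. The places of $K$ are the generic points of $B(\mathbb C)$ and the prime divisors $Y$ on the normal arithmetic variety $B$, with $\|f\|_Y=\exp(-h_M(Y)\operatorname{ord}_Yf)$.

*Throughout, $d\ge1$, and $S$ contains all archimedean places. Unless indicated otherwise, constants depend only on $K$, the polarization, $D$, $S$, and auxiliary choices made from these.*

No constant below depends on a hypothetical solution, and this is why the results are effective.

For $\alpha\in K$ put
$$m_S(\alpha,\xi)=\int_S\log^+\frac1{\|\xi-\alpha\|_v}\,d\mu,\qquad m_S(\infty,\xi)=\int_S\log^+\|\xi\|_v\,d\mu .$$
Define $N_S$ by integrating over $M_K\setminus S$ instead. Then $m_S+N_S=h_K(\xi)+O(1)$, with no error term for $0$ and $\infty$. Up to $O(1)$, the function $m_S(D,\xi)$ is obtained by summing over the points of $D$ in a splitting field $K'$ and dividing by $[K':K]$. Condition (P) passes to the induced polarization of $K'$.

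Fix a finite morphism $\pi\colon B_{\mathbb Q}\to\mathbb P^d_{\mathbb Q}$. Let $\deg Y$ be the degree of the cycle $\pi_*Y_{\mathbb Q}$. These weights satisfy $\sum_Y\operatorname{ord}_Y(f)\deg Y=0$, and we put
$$\deg f=\sum_Y\max\{0,-\operatorname{ord}_Yf\}\deg Y.$$
Each $f\in K^*$ is a quotient of two sections of $\pi^*\mathcal O(\deg f)$. For the denominator, take an equation of the push-forward of the polar divisor.

Let $t_1,\dots,t_d$ be affine coordinates on $\mathbb P^d$. The field $\mathbb Q(t)$ carries **Mahler's product formula**. Its archimedean places are the generic points of the torus $|t_i|=1$, with Haar measure. Each prime element of $\mathbb Z[t]$ is weighted by its logarithmic Mahler measure. This formula extends to $K$ and defines a height $h_0$.

**Lemma 1.1.** (a) *We have $h_K\asymp h_0+\deg$ on $K$.*

(b) *All but finitely many $Y$ lie over a prime element $P_Y\in\mathbb Z[t]$ and satisfy $\deg Y+h_K(P_Y)\ll h_M(Y)$.*

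*Proof.* Give $\mathcal O(1)$ the maximum metric multiplied by $e^{-1}$. Let $\mathcal N$ be its pull-back to a model dominating $B$ and $\mathbb P^d_{\mathbb Z}$. It is big, and its metric is a uniform limit of smooth nef metrics. Its height is $h_0+d\deg$. The weight that it gives to $Y$ is at least $\deg Y$ plus the logarithmic Mahler measure of $P_Y$.

Since $\mathcal M$ is big, a multiple of $a\mathcal M-\mathcal N$ has a nonzero small section for some $a$. By [Vojta 2021, Prop. 1.12], we may therefore replace $\mathcal N$ by $a\mathcal M$, one factor at a time, without decreasing an intersection product of nef sheaves.

Apply this to $\mathcal N^d\cdot f^*\mathcal O(1)$ on a model where $f$ is a morphism, and then interchange $\mathcal M$ and $\mathcal N$. This gives (a). For (b), apply it to $\mathcal N^d\cdot Y$ for $Y$ outside the divisor of the section, and use (a) and Mahler's inequalities to bound $h_K(P_Y)$. ∎

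In particular, (P) gives a constant $c_0>0$ such that $h_M(Y)\ge c_0\deg Y$ for all $Y$. When (P) is not assumed, we put $c_0=0$.

**Lemma 1.2.** *Let $F$ be the algebraic closure of $\mathbb Q$ in $K$, and let $f\in K^*$.*

(a) *On each component of a desingularization of $B(\mathbb C)$, the function $\log|f|$ is within $O(\deg f)$ of a constant in $L^1$. This holds for a smooth volume form, hence for $\mu$.*

(b) *Fix two absolute values on $K$ that induce the same $p$-adic absolute value on $F$ and whose residue fields have transcendence degree $d$. Then their values of $\log|f|$ differ by $O(\deg f)$.*

*Proof.* If $s$ is a nonzero section of $\pi^*\mathcal O(n')$, then the sub-mean value inequality along a chain of balls gives the standard bound
$$\bigl\|\log\|s\|-\sup\log\|s\|\bigr\|_{L^1}\ll n' \tag{1.2.1}$$
on each component. This proves (a).

For (b), use weak approximation to find $x_1,\dots,x_d\in K$ whose residues are algebraically independent for both absolute values. Both then induce the Gauss norm on $F(x)$. By the Zariski–Matsusaka form of Bertini's theorem, we may add integer multiples of $x_1$ to $x_2,\dots,x_d$ so that $F(x_2,\dots,x_d)$ is algebraically closed in $K$. The two absolute values are now points of type 2 on one connected Berkovich curve. They are joined by a path of finite length, along which $\log|f|$ has slopes $O(\deg f)$. ∎

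**Proposition 1.3.** *Let $K'/K$ be finite Galois, and let $\alpha\in K'\setminus K\overline{\mathbb Q}$. Then, computing over $K'$, we have $m_S(\alpha,\xi)\ll\deg\xi+1$ for $\xi\in K$.*

*Proof.* Some $\sigma\in\operatorname{Gal}(K'/K)$ fixes the algebraic numbers in $K'$ and moves $\alpha$. Put $f=\xi-\alpha$. Then
$$\int_S\bigl|\log\|\sigma f/f\|_v\bigr|\,d\mu\ll\deg f.$$
This follows from Lemma 1.2 at the archimedean and vertical places, and it is clear at the horizontal ones. Now use $(\alpha-\sigma\alpha)/(\xi-\alpha)=\sigma f/f-1$. ∎

## §2. The Wronskian

*In Sections 2–5, $\alpha_1,\dots,\alpha_q$ are distinct elements of $K^*$, and $\xi\in K$ has height $h$ and large degree $n$.*

Put
$$m=\sum_jm_S(\alpha_j,\xi),\qquad N=N_S(0,\xi)+N_S(\infty,\xi)\le2h.$$
Their geometric counterparts are
$$e_j=\sum_{Y\in S}\max\{0,\operatorname{ord}_Y(\xi-\alpha_j)\}\deg Y,\qquad e=\sum_je_j,\qquad \nu=\sum_{Y\notin S}|\operatorname{ord}_Y\xi|\deg Y.$$

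### A fibration

Choose the coordinates so that the points at infinity of the axes avoid $\pi(Y_{\mathbb Q})$ for all $Y\in S$. The push-forward of a general level set of $\xi$ is defined by a polynomial of degree $n$. After permuting the coordinates, this polynomial has degree at least $n/d$ in $t_1$. Only $d$ cases arise, so we fix one.

Let $K_0$ be the algebraic closure of $\mathbb Q(t_2,\dots,t_d)$ in $K$. It is the field of constants of $\partial=\partial/\partial t_1$. Let $X$ be the smooth projective curve over $K_0$ with function field $K$. From now on we divide $\deg$ by $[K_0:\mathbb Q(t_2,\dots,t_d)]$. Then
$$n/d\le\deg_X\xi\le n. \tag{2.1}$$
A prime divisor $Y$ accounts for at most $\deg Y$ geometric points of $X$, and for exactly that many if $Y\in S$.

Fix a basis $\omega_1=1,\dots,\omega_r$ of $K$ over $K_0(t_1)$. Choose a monic $g\in K_0[t_1]$ and an integer $a_0\ge\deg_{t_1}g$ such that the coordinates of every $g\alpha_j\omega_i$ are polynomials of degree at most $a_0$. Put $a=ra_0$.

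Let $A$ be the integral closure of $\mathbb Z[t,1/\Theta]$ in $K$. Here $\Theta\in\mathbb Z[t]$ is nonzero and divisible enough that the following hold:

- $\operatorname{Spec}A$ is an open subset of $B$, étale over $\mathbb A^d_{\mathbb Z}$.
- It avoids the divisors in $S$ and the exceptions to Lemma 1.1b, and the primes under the vertical places of $S$ divide $\Theta$.
- $A$ contains $g$ and the $\omega_i$, and all $\alpha_j$ and $\alpha_i-\alpha_j$ ($i\ne j$) are units.

Let $S'\supseteq S$ be the set of places other than the prime divisors of $\operatorname{Spec}A$. It has finite measure.

### The logarithmic derivative

Write $W(f_1,\dots,f_k)=\det(\partial^jf_i/j!)$, where $0\le j<k$. Multiplying all $f_i$ by $f$ multiplies $W$ by $f^k$.

**Lemma 2.2.** *Let $f_i=s_i/s_0$, where $s_0,\dots,s_k$ are nonzero sections of $\pi^*\mathcal O(n')$ and $n'\ge k$. Put $Q=W(f_1,\dots,f_k)/(f_1\cdots f_k)$. Then*
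$$\int_{S'}\log^+\|Q\|_v\,d\mu\ll k^2\log(2n'/k).$$
*Moreover, $Q$ has order at least $-O(k^2)$ at any fixed prime divisor or point of $X$. It has nonnegative order at every vertical $Y\notin S'$.*

*Proof.* At a fixed divisor or point, $\partial$ lowers orders by a bounded amount, and $j!$ has order $O(j)$. The operators $\partial^j/j!$ preserve the local rings of $A$, and a vertical $Y\notin S'$ has a rational prime as uniformizer. This proves the assertions on orders.

For the archimedean places, cover a desingularization of $B(\mathbb C)$ by finitely many balls, trivializing $\pi^*\mathcal O(1)$ on somewhat larger balls. We may replace $f_i$ by the holomorphic function $s_i$. By (1.2.1), after scaling, $\varphi_i=\log|s_i|$ is nonpositive and has $L^1$ norm $O(n')$.

Let $\varphi$ be one of these functions, and let $\varphi_R(x)$ be its mean over the ball $\mathbb B(x,R)$. For $x'\in\mathbb B(x,\sigma)$, the sub-mean value inequality on $\mathbb B(x',R+\sigma)$ gives
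$$\varphi(x')\le(1-2d\sigma/R)\,\varphi_R(x).$$
For a Lipschitz cutoff function $\chi\geq0$, we also have
$$\int\chi(\varphi_R-\varphi)=\int(\chi_R-\chi)\varphi\ll Rn'.$$
Taking $R=\sqrt\sigma$ gives
$$\int\Bigl(\sup_{\mathbb B(x,\sigma)}\varphi-\varphi(x)\Bigr)\,d\mu(x)\ll n'\sqrt\sigma. \tag{2.2.1}$$

Since $\partial$ is a meromorphic vector field, its flow from $x$ stays in $\mathbb B(x,\sigma)$ for complex times up to $\sigma\psi(x)$, where $\psi\le1$ and $\log\psi$ is integrable. Cauchy's inequality gives
$$\log^+|Q(x)|\le\log k!+k^2\log\frac1{\sigma\psi(x)}+\sum_i\Bigl(\sup_{\mathbb B(x,\sigma)}\varphi_i-\varphi_i(x)\Bigr).$$
Take $\sigma\asymp(k/n')^2$ and integrate, using (2.2.1). ∎

### The basic inequality

For a multiple $\ell$ of $r$, let $V$ be the $K_0$-span of the elements $t_1^s\omega_i$ with $0\le s<\ell/r$. By (2.1), there is a $c_1\in(0,1/2]$ such that $V\cap\xi V=0$ when $\ell\le c_1n$. Call $\ell$ **admissible** if $2a<\ell\le c_1n$.

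For such $\ell$, put $k=2\ell$. Let $f_1,\dots,f_k$ be the elements $t_1^s\omega_i$ and $\xi t_1^s\omega_i$, and let
$$\Phi=W(f_1,\dots,f_k)\ne0.$$

**Proposition 2.3.** *Let $\ell$ be admissible, and put $E=\ell^2\log(n/\ell)$. Then*
$$(\ell-a)m+N_{S'}(0,\Phi)\le\ell N+O(E), \tag{2.3.1}$$
$$(\ell-a)m-O(E)\le h_K(\Phi)\le kh+O(E),\qquad\deg\Phi\ll kn, \tag{2.3.2}$$
$$m-N\le-c_0(\nu-e)+am/\ell+O\bigl(\ell\log(n/\ell)\bigr). \tag{2.3.3}$$

*Proof.* Fix $j$. For $s<\ell/r-a_0$, replace $\xi t_1^{s+\deg_{t_1}g}\omega_i$ by $(\xi-\alpha_j)gt_1^s\omega_i$. This change of basis is unitriangular over $K_0$, so it preserves $\Phi$. The new basis has $\ell-a$ elements with the factor $\xi-\alpha_j$.

Let $\Lambda_0,\Lambda_\infty,\Lambda_j$ be the integrands of $m_S(0,\xi)$, $m_S(\infty,\xi)$, $m_S(\alpha_j,\xi)$. At each place, all but the largest of these are bounded by an $M_K$-constant. Use the $j$th basis where $\Lambda_j$ is largest, and the original basis elsewhere. Lemma 2.2 then gives
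$$\log\|\Phi\|_v\le k\Lambda_\infty-\ell(\Lambda_0+\Lambda_\infty)-(\ell-a)\sum_j\Lambda_j+\varepsilon_v\qquad(v\in S'), \tag{2.3.4}$$
with $\varepsilon_v\geq0$ and $\int_{S'}\varepsilon_v\ll E$.

For $v\notin S'$, clear the denominator of $\xi$ in the local ring. This shows that $\log^+\|\Phi\|_v\le k\Lambda_\infty$; that is,
$$\log\|\Phi\|_v\le k\Lambda_\infty-\log^+\|1/\Phi\|_v. \tag{2.3.5}$$
Integrating these bounds and using the product formula gives (2.3.1) and the bounds on $h_K(\Phi)$.

At prime divisors, (2.3.4) and (2.3.5) are inequalities between orders of vanishing, so they hold with any nonnegative weights. The weights $\deg Y$ give the bound on $\deg\Phi$. The weights $h_M(Y)-c_0\deg Y$, with the same archimedean measure, again satisfy the product formula. They give
$$(\ell-a)(m-c_0e)\le\ell(N-c_0\nu)+O(E),$$
which implies (2.3.3). ∎

For $D=[0]+[\infty]+\sum[\alpha_j]$, note that
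$$m_S(D,\xi)-2h=m-N. \tag{2.4}$$

*Proof of Theorem 0.3a.* The assertion is trivial if $n$ is bounded or $\deg D\le1$. Otherwise, after a finite extension and a Möbius transformation, $D$ has the form just given. Apply (2.3.3), using $m\ll h$ and $\ell\asymp\min\{n,\sqrt{h/\log n}\}$. At vertical places outside $S'$, inequality (2.3.4) holds with $\varepsilon_v=0$, so all vertical places may be included. ∎

## §3. Potential Theory on the Curve $X$

Let $\Sigma$ be the set of geometric points of $X$ at which $t_1=\infty$ or $\Theta=0$. Choose a finite extension $K_1/K_0$ over which these points are rational, and a local parameter $z_y$ at each $y\in\Sigma$. Give $K_1$ Mahler's product formula in $t_2,\dots,t_d$, discarding places of weight zero.

Let $T$ consist of the archimedean places of $K_1$ and finitely many others, including those over the rational primes dividing $\Theta$. We take $T$ so large that, outside it, $X$ has a smooth model on which the points of $\Sigma$ are disjoint sections with local parameters $z_y$, and the elements of $A$ are regular away from these sections.

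If $0\ne f\in A$, then its leading coefficient $f^*(y)$ with respect to $z_y$ is integral outside $T$. Hence
$$\int_T\log|f^*(y)|_v\ge0. \tag{3.1}$$

For $v\in T$ we define a metric measure space $\Gamma_v$.

- If $v$ is archimedean, then $\Gamma_v$ is the Riemann surface $X(\mathbb C_v)\setminus\Sigma$. It has a conformal metric equal to $|dz_y/z_y|$ near each $y$, and its measure is area divided by $2\pi$.
- If $v$ is non-archimedean, then $\Gamma_v$ is a skeleton of $X\setminus\Sigma$ over $\mathbb C_v$, with its length measure. See [Baker et al. 2013].

In both cases $\Gamma_v$ consists of a compact connected **core** and one infinite **leg** for each $y\in\Sigma$. Let $\lambda$ be the distance to the core. On the leg at $y$, it equals $-\log|z_y|$ up to a constant.

We take the core to have measure at least 1. We also require it to contain all points over the circle $|t_1|=1$, or over the Gauss point, respectively. Let $[f]_v$ be the maximum of $|f|$ on the core.

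A substitution $t_i\mapsto M(t_i-b_i)$ with integers $M,b_i$, with $M$ absorbed into $\Theta$, does not disturb Section 2. It allows us to assume that the closed unit polydisc avoids any given hypersurface. We may therefore assume that $\Theta$ has no zeros there. We may also assume that the archimedean $\Gamma_v$ belong to finitely many smooth families over the closed unit polydisc in $t_2,\dots,t_d$, on whose members the $\omega_i$ stay independent over $\mathbb C(t_1)$. All estimates below are uniform in these compact families.

We will use two standard facts. First, a nonzero rational function $f$ on $X_{\mathbb C_v}$ satisfies
$$\log|f|=L_f-U_f,\qquad L_f\text{ Lipschitz on }\Gamma_v\text{ with constant }O(\deg_Xf). \tag{3.2}$$
In the non-archimedean case $U_f=0$, by the slope formula. In the archimedean case
$$U_f(x)=\sum_{z\in\Gamma_v}\operatorname{ord}_z(f)\log^+\frac1{\operatorname{dist}(x,z)}.$$
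To see this, write $\log|f|$ as a constant plus a sum of Green functions of the compact surface. The Green function with pole at $z$ differs from $\log^+(1/\operatorname{dist}(\cdot,z))$ by a uniformly Lipschitz function.

Second, if $f$ is regular outside $\Sigma$, then $\log|f|$ is subharmonic on $\Gamma_v$, and the maximum principle gives
$$\log|f|\le\log[f]_v-\lambda\operatorname{ord}_yf\quad\text{on the leg at }y. \tag{3.3}$$

**Lemma 3.4.** (a) *If $0\ne f\in A$, then $\log^+[f]_v\ll h_K(f)+1$ for all $v\in T$, and*
$$h_K(f)\ll\int_T\log^+[f]_v+\deg f.$$

(b) *For each $f\in K^*$ there is a $b\in\mathbb Z[t]$, prime to $\Theta$, such that $bf\in A$ and $h_K(b)\ll N_{S'}(\infty,f)$. Moreover, $\deg_Xb$ is at most a constant times the number of poles of $f$ on $X\setminus\Sigma$, counted with multiplicity.*

*Proof.* The coefficients of the characteristic polynomial of $f\in A$ over $\mathbb Q(t)$ have the form $P/\Theta^s$. By Lemma 1.1a and Mahler's inequalities, we can take $s$, the degree of $P$, and the logarithmic length of $P$ to be $O(h_K(f)+1)$. Since the $t_i$ and $1/\Theta$ are bounded on the cores, the first bound follows.

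In $h_0(f)$, the archimedean places and those over rational primes contribute $O(\int_T\log^+[f]_v)$. The other factors of $\Theta$ contribute $O(\deg f)$. This gives the second bound.

For (b), take $b=\prod_{Y\notin S'}P_Y^{\max\{0,-\operatorname{ord}_Yf\}}$ and use Lemma 1.1b. ∎

Let $\mathfrak d=\sum_{y\in\Sigma}\mathfrak d_y[y]$ be a real divisor of degree zero. There is a harmonic function $G$ on $\Gamma_v$, unique up to a constant, such that $G+\mathfrak d_y\log|z_y|$ has a finite limit $G^*(y)$ at each $y$. Put
$$\mathcal E_v(\mathfrak d)=\sum_y\mathfrak d_yG^*(y).$$

**Theorem 3.5** (Hodge index theorem). *We have $\int_T\mathcal E_v(\mathfrak d)\le0$.*

Indeed, $G$ defines the flat metric on $\mathcal O(\mathfrak d)$ at $v$, and the corresponding terms for $v\notin T$ vanish. So the integral is the self-intersection number of the flat adelic extension of $\mathcal O(\mathfrak d)$, taken against the nef polarization of $K_1$ that gives Mahler's product formula. This is a negative multiple of the Néron–Tate height of $\mathfrak d$. The result is due to Néron, Faltings, and Hriljac over number fields. For finitely generated fields, see [Yuan and Zhang 2021, Thm. 6.5.1].

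Finally, let $v$ be archimedean. Then $|\nabla G|$ is the norm of a meromorphic differential with boundedly many zeros and with residues $-\mathfrak d_y$. Hence, for each $R\ge0$,
$$|\nabla G|\gg_R\max_y|\mathfrak d_y|\quad\text{on }\{\lambda\le R\},\text{ outside a set of measure }1/4. \tag{3.6}$$

## §4. Near Equality: Three Targets

This section is the core of the paper. It does not use (P).

**Proposition 4.1.** *For each $\theta\in(0,1)$ there is an $\eta_0>0$ such that, for large $n$, the following conditions cannot all hold:*
$$m\ge(2-\eta_0)h,\qquad e\ge(2-\eta_0)n,\qquad e_j\ge\theta n\ \text{ for three indices }j.$$

Suppose that they hold, with indices $1,2,3$. We choose, in this order:

1. an irrational $\eta>0$, small in terms of $\theta$;
2. $\eta_0$, small in terms of $\eta$;
3. a fixed $\ell$ with $a\le\eta_0\ell$;
4. a lower bound for $n$.

Implicit constants are independent of these choices unless they carry the subscript $k$.

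### An auxiliary function

Apply Lemma 3.4b to $1/\Phi$, and let $\Psi=b/\Phi\in A$. By (2.3.1) we have $N_{S'}(0,\Phi)\ll\eta_0kh$. Together with (2.3.2), this gives
$$h_K(b)\ll\eta_0kh,\qquad h_K(\Psi)\asymp kh,\qquad\deg\Psi\ll kn+\eta_0kh. \tag{4.2}$$

For a geometric point $y$ of $X$, let $p_y\geq0$ be the order of the pole of $\xi$. Put $e_y=\max_j\max\{0,\operatorname{ord}_y(\xi-\alpha_j)\}$ if $y\in\Sigma$, and $e_y=0$ otherwise. As in (2.3.4) and (2.3.5), the number
$$s_y=\operatorname{ord}_y\Phi+kp_y-(\ell-a)e_y$$
is nonnegative outside $\Sigma$ and at least $-O(k^2)$ on $\Sigma$. Also
$$\sum_y s_y\le kn-(\ell-a)(e-O(1))\le O(\eta_0kn).$$
Therefore $\sum|s_y|\ll\eta_0kn$. It follows that $\deg_Xb\ll\eta_0kn$ and $\deg_X\Psi\ll kn$.

On $\Gamma_v$ define
$$H=h+n\lambda,\qquad\phi=\frac1k\log|\Psi|-\eta H.$$
Lemma 3.4a and (3.3) give
$$\log^+|\Psi|\ll kH,\qquad\log^+|b|\ll\eta_0kH. \tag{4.3}$$
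The limiting slope of $\phi$ on the leg at $y$ is independent of $v$, and equals
$$\epsilon_y=-\frac{\operatorname{ord}_y\Psi}k-\eta n=\frac{\ell-a}k\,e_y-p_y-\eta n+O(\eta_0n).$$
It is nonzero because $\eta$ is irrational.

If $\epsilon_y>0$, then $e_y\ge\eta n$, and the maximum defining $e_y$ is attained at a unique $j$. Let $\Sigma_j$ be the set of such $y$ with index $j$. Since $p_y=O(1)$ whenever $e_y>0$, we have
$$n_j:=\sum_{y\in\Sigma_j}\epsilon_y\ge\frac{\theta n}3-O(\eta n)\ge\frac{\theta n}4\qquad(j=1,2,3). \tag{4.4}$$

### Separation of the targets

**Lemma 4.5.** *Let $v\in T$, $y\in\Sigma_i$, and $y'\in\Sigma_j$, with $i\ne j$. Then the far ends of the legs at $y$ and $y'$ lie in different components of $\{\phi>0\}$.*

*Proof.* Suppose that a path in $\{\phi>0\}$ joins points very far out on these legs. Put $\tau=e^{-\sqrt n}$ and $\rho=\tau/n$. Both $\lambda$ and $\log(1/\rho)$ are $o(H)$, uniformly as $n\to\infty$. Let $\Phi_s$ be the ordinary Wronskian of $f_1,\dots,f_s$, with $\Phi_0=1$. Thus $\Phi_k$ is a fixed multiple of $\Phi$.

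*Step 1: moving the path.* This step is needed only for archimedean $v$. Let $Z$ be the set of zeros and poles of $\xi,\Psi,\Phi_1,\dots,\Phi_k$ in $\Gamma_v$. It has $O_k(n)$ elements. Cover its $\tau$-neighborhood by disjoint discs of diameter at most $\sigma\asymp_k n\tau$, and reroute the path along their boundaries.

Let $x'$ be a new point, and let $x$ be a point of the old path in the same disc. The mean of $U_\Psi$ over the unit ball at $x$ is $O(kn)$, so $L_\Psi(x)\le O(kH)$ by (3.2) and (4.3). Since $|\Psi(x)|>1$, it follows that $U_\Psi(x)\ll kH$.

Hence $\Psi$ has $O(kH/\sqrt n)$ zeros within distance $\sqrt\sigma$ of $x$. Each contributes at most $O_k(\log n)$ to $U_\Psi(x')-U_\Psi(x)$, and each other zero contributes $O(\sqrt\sigma)$. So $\log|\Psi(x')|\ge\log|\Psi(x)|-o(H)$.

By (4.3), for either kind of place we now have a path on which
$$\log|\Phi|\le-\tfrac34k\eta H. \tag{4.5.1}$$
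In the archimedean case it stays at distance at least $\tau$ from $Z$.

*Step 2: local approximations to $\xi$.* We claim that for each $x$ on the path there are $u,w\in V\otimes\mathbb C_v$ such that $\max\{[u]_v,[w]_v\}=1$ and
$$|u+w\xi|\le\exp(-\eta H(x)/2)\quad\text{on the ball of radius }\rho\text{ at }x. \tag{4.5.2}$$

If $v$ is archimedean, let $\|\cdot\|$ be the supremum norm on this ball. Otherwise, let it be the absolute value at a point of type 3 in the ball. By (3.2), $\|\Phi_s\|\,\|1/\Phi_s\|\ll_k1$.

Let $f$ have degree $O_k(n)$, and be holomorphic on the ball in the archimedean case. Then there is a constant $\gamma$ such that
$$\|f-\gamma\|\le e^{o(H)}\|\partial f\|. \tag{4.5.3}$$
In the archimedean case this follows by integration. In the other case, expand $f$ in a Laurent series in a coordinate $z$ on a thin annulus, and let $\gamma$ be the constant term. The dominant term of $f-\gamma$ has a nonzero exponent of size $O_k(n)$, whose $v$-adic absolute value is at least $e^{-O_k(\log n)}$. Since $|z\,dt_1/dz|\le e^{O(1+\lambda)}$, we get (4.5.3).

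Put $u_s=\Phi_s/\Phi_{s-1}$. Let $\mathcal L_sf$ be the ordinary Wronskian of $f_1,\dots,f_s,f$, divided by $\Phi_s$. The classical identities of Frobenius read
$$\mathcal L_0f=f,\qquad\mathcal L_{s-1}f_s=u_s,\qquad\mathcal L_sf=u_s\,\partial(\mathcal L_{s-1}f/u_s).$$
Since $\prod u_s=\Phi_k$, some index $s_0$ satisfies $\log\|u_{s_0}\|\le-\frac34\eta H+o(H)$, by (4.5.1).

Start with $f=f_{s_0}$. For $s=s_0-1,\dots,1$, apply (4.5.3) to $\mathcal L_{s-1}f/u_s$, and replace $f$ by $f-\gamma f_s$. This leaves $\mathcal L_sf$ unchanged and makes $\|\mathcal L_{s-1}f\|\le e^{o(H)}\|\mathcal L_sf\|$. In the end, $\log\|f\|\le-\frac34\eta H+o(H)$.

Write $f=u+w\xi$. The coefficient of $f_{s_0}$ is 1, so $\max\{[u]_v,[w]_v\}\gg_k1$. Rescaling, and using (3.2) in the non-archimedean case, proves the claim.

At the two endpoints we may take $(u,w)$ proportional to $(-g\alpha_i,g)$ and $(-g\alpha_j,g)$, respectively. Indeed, $e_y,e_{y'}\ge\eta n$, so these pairs satisfy (4.5.2) far enough out.

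*Step 3: the approximation hardly changes.* Let $(u,w)$ and $(u',w')$ belong to points at distance at most $\rho/2$. The function
$$uw'-u'w=w'(u+w\xi)-w(u'+w'\xi)$$
is regular outside $\Sigma$, has degree $O_k(1)$, and is at most $e^{-\eta H/2+o(H)}$ on a ball of radius $\rho/2$. By (3.2),
$$[uw'-u'w]_v\le e^{-\eta H/3},$$
where $H$ is evaluated at either point.

Define the distance between two pairs to be the integral over the core of the chordal distance between $[u:w]$ and $[u':w']$. By (3.2), there is a $\kappa=\kappa(k)\in(0,1)$ such that $\max\{|u|,|w|\}^{-2\kappa}$ has integral $O_k(1)$ over the core. Chordal distance is at most its own $\kappa$th power. By the Cauchy–Schwarz inequality, our two pairs are therefore at distance $O_k(e^{-\kappa\eta H/3})$.

Join the endpoints by a shortest chain of points of the path with steps at most $\rho/2$. Nonconsecutive points are more than $\rho/2$ apart, so each region $s\le\lambda\le s+1$ contains $O(\rho^{-2})$ of them. The pairs at the endpoints are thus at distance
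$$\ll_k\rho^{-2}\sum_{s\ge0}e^{-\kappa\eta(h+ns)/3}=o(1).$$
This is impossible, because $\alpha_i$ and $\alpha_j$ are fixed and their difference is a unit. ∎

### The energy inequality

*Proof of Proposition 4.1.* For $j=1,2,3$, let $\phi_j$ equal $\phi$ on the components of $\{\phi>0\}$ that contain the far end of a leg in $\Sigma_j$, and let it vanish elsewhere. By Lemma 4.5, at most one $\phi_j$ is nonzero at each point.

Put $\mathfrak d^j=n_j^{-1}\sum_{y\in\Sigma_j}\epsilon_y[y]$, and let $G_{ij}$ be the harmonic function for $\mathfrak d^i-\mathfrak d^j$. Define
$$I_v=\sum_{1\le i<j\le3}\int_{\Gamma_v}\Bigl|\nabla\Bigl(\frac{\phi_i}{n_i}-\frac{\phi_j}{n_j}-G_{ij}\Bigr)\Bigr|^2.$$

*An upper bound.* Truncate the legs at $-\log|z_y|=R$, and let $R\to\infty$. A star again denotes the constant term at the end of a leg. Green's formula gives
$$\int|\nabla\phi_j|^2=\int\nabla\phi_j\cdot\nabla\phi=\sum_{y\in\Sigma_j}\epsilon_y\bigl(\epsilon_yR+\phi^*(y)\bigr)-\int\phi_j\,\Delta\phi+o(1).$$
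Let $\mathfrak d=\mathfrak d^i-\mathfrak d^j$, and let $f$ be either $\phi_i/n_i-\phi_j/n_j$ or $G_{ij}$. Then it also gives
$$\int\nabla f\cdot\nabla G_{ij}=\sum_y\mathfrak d_y\bigl(\mathfrak d_yR+f^*(y)\bigr)+o(1).$$
On expanding the squares, the terms in $R$ cancel, and we obtain
$$I_v=\sum_{i<j}\mathcal E_v(\mathfrak d^i-\mathfrak d^j)-\sum_{j=1}^3\frac2{n_j^2}\Bigl(\sum_{y\in\Sigma_j}\epsilon_y\phi^*(y)+\int\phi_j\,\Delta\phi\Bigr).$$

Here $\phi^*(y)=k^{-1}\log|\Psi^*(y)|_v+O(\eta h)$, so $\int_T\phi^*(y)\ge-O(\eta h)$ by (3.1). Also $\Delta\phi\ge-\eta n\,\Delta\lambda$, and $\Delta\lambda$ is a positive measure of mass $\#\Sigma$ on the core. Since $\phi_j\ll h$ there, we have $\int\phi_j\Delta\phi\ge-O(\eta nh)$. Theorem 3.5 and (4.4) now give
$$\int_TI_v\ll\frac\eta{\theta^2}\cdot\frac hn. \tag{4.6}$$

*A first lower bound.* At almost every point, two of the gradients $\nabla\phi_j$ vanish. So $I_v\ge\int\min_{i<j}|\nabla G_{ij}|^2$. By (3.6), this is $\gg1$ at every archimedean place. Hence
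$$\int_TI_v\gg1. \tag{4.7}$$

*A second lower bound.* Let $M_v=k^{-1}\log[\Psi]_v-\eta h$ be the maximum of $\phi$ on the core. By Cartan's lemma, $U_\Psi\ll kn$ outside a union of disjoint discs whose radii have a small fixed sum. (No discs are needed if $v$ is non-archimedean.) Outside these discs, (3.2) gives
$$\phi\ge M_v-Cn(1+\lambda).$$

Suppose that $M_v>Cn$. The region $\{\lambda<M_v/(Cn)-1\}$, with the discs removed, is connected and lies in $\{\phi>0\}$. So two of the $\phi_j$ vanish on it. For the corresponding $G_{ij}$, we have $|\nabla G_{ij}|\gg1$ on some leg, beyond a bounded distance from the core. Thus $M_v/n\le O(1+I_v)$, and this is trivial if $M_v\le Cn$. Therefore
$$k^{-1}\log^+[\Psi]_v\ll\eta h+n(1+I_v).$$

Integrate this over $T$. By Lemma 3.4a, (4.2), (4.7), and (4.6),
$$h\ll\eta h+n+n\int_TI_v\ll\eta h+n\int_TI_v\ll\eta\theta^{-2}h.$$
This is a contradiction when $\eta$ is a small multiple of $\theta^2$. ∎

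## §5. Near Equality: Two Targets

**Proposition 5.1.** *Assume* (P). *There is a $\theta_0>0$ such that, if $n$ is large and $\nu\le\theta_0n$, then $m\le N+O(\log n)$.*

*Proof.* By (P), $N\gg\nu$. For an index $j$, put $f=\xi/\alpha_j$ and $u=\partial f/f\ne0$. On $\operatorname{Spec}A$, the poles of $u$ are simple and lie at zeros or poles of $\xi$. Lemma 2.2, applied to $1$ and $f$, therefore gives
$$\deg u\ll\nu+1,\qquad h_K(u)\le N+O(\log n). \tag{5.1.1}$$

*Step 1: $u$ is not small.* By (2.1), if $\theta_0$ is small then $|\operatorname{ord}_{y_0}f|\gg n$ for some $y_0\in\Sigma$.

Consider an archimedean fiber over a generic point of the polydisc. Write $\log|f|=G+G'$, where $G$ is harmonic on $\Gamma_v$ and $G'$ is a sum of at most $\nu$ Green functions for divisors $\pm([z]-[y_0])$. Then $G$ has slope of size $\gg n$ at $y_0$, whereas
$$\int_{\lambda\le R+1}|\nabla G'|\ll_R\nu.$$
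By (3.6), if $\theta_0$ is small and $n$ is large in terms of $R$, then
$$|u|\ge1\quad\text{on }\{\lambda\le R+1\},\text{ outside a set of measure }1/2. \tag{5.1.2}$$

Next let $v\in T$ lie over a rational prime. On the leg at $y_0$, the slope of $\log|f|$ differs from $-\operatorname{ord}_{y_0}f$ by at most $\nu$. It is thus a nonzero integer of size $O(n)$. Up to sign, it is the constant term of $z\,d\log f/dz$ on thin annuli. Hence $\log|u|\ge-O(\log n)$ at a fixed point of type 2 on this leg.

Now apply Lemma 1.2. At the archimedean places, (5.1.2) with $R=0$ and Fubini's theorem show that $|u|\ge1$ on a set of volume $\gg1$ in each component. At the vertical places of $S$, use the points just found. The horizontal places contribute $O(\deg u)$. We obtain $m_S(0,u)\ll\nu+\log n$.

Since
$$\frac1{f-1}=\frac1u\cdot\frac{\partial(f-1)}{f-1}-1,$$
Lemma 2.2 gives $m_S(\alpha_j,\xi)\le m_S(0,u)+O(\log n)$. Summing over $j$, we get
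$$m\le C_1(\nu+\log n), \tag{5.1.3}$$
where $C_1$ is independent of $\theta_0$. We may therefore assume that $\nu/\log n$ is large and that $N\le2C_1\nu$.

*Step 2: $e<\nu/2$.* Suppose not. Then for some $j$ we have $\operatorname{ord}_yu\gg\nu$ at a point $y\in\Sigma$ lying on a divisor in $S$. Apply Lemma 3.4b to $u$. Then $b(y)\ne0,\infty$. By (5.1.1), both $b$ and $bu$ are elements of $A$ of height $O(\nu)$.

By Lemma 3.4a and (3.3), on the part $R\le\lambda\le R+1$ of the leg at $y$ we have
$$\log|b|\le C\nu,\qquad\log|bu|\le C\nu-c\nu R.$$
This part has measure 1, and $|b|\le|bu|$ on half of it by (5.1.2). The sub-mean value inequality gives
$$\log|b(y)|_v\le C\nu-c\nu R/2$$
at all archimedean $v$. At the other places of $T$, we have $\log|b(y)|_v\le C\nu$. For a large fixed $R$, this contradicts (3.1). This choice of $R$ determines $\theta_0$.

*Step 3.* By Step 2, (5.1.3), and (2.3.3),
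$$m-N\le-c_0\nu/2+O(\nu/\ell+\ell\log n).$$
Take $\ell$ to be about a small fixed multiple of $\nu/\log n$; this is admissible. Then $m-N\le O(\log n)$. ∎

## §6. Conclusion of the Proof

*Proof of Theorem 0.3b,c.* We may assume that $\deg D\ge2$ and that $n$ is large, since $m_S(D,\xi)\le(\deg D)h+O(1)$ and $h\gg n$. Pass to a Galois extension $K'$ that splits $D$.

For each point $\alpha$ of $D$, define $e_\alpha$ as $e_j$ was defined in Section 2, using $1/\xi$ if $\alpha=\infty$. Then $e_\alpha\le n+O(1)$. A fixed Möbius transformation changes $h$, $n$, $e_\alpha$, and $m_S(\alpha,\xi)$ by $O(1)$. Choose any two points of $D$, and let $m^\flat$ be the sum of $m_S(\alpha,\xi)$ over the other points.

Let $\theta_0\le1/4$ work in Proposition 5.1 for every choice of two points of $D$ as $0$ and $\infty$. Put $\theta=\theta_0/(2\deg D)$. Let $\eta_0\le\theta$ be given by Proposition 4.1, in a coordinate for which $D$ avoids $0$ and $\infty$. There are three cases.

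If $m_S(D,\xi)<(2-\eta_0)h$, then certainly
$$m_S(D,\xi)\le2h-cn+Cm^\flat/n. \tag{6.1}$$

If $\sum e_\alpha<(2-\eta_0)n$, move the two chosen points to $0$ and $\infty$. In the notation of Section 2, we then have
$$\nu-e=2n-\sum e_\alpha+O(1)\ge\eta_0n-O(1).$$
Apply (2.3.3) and (2.4), with $\ell$ about a small fixed multiple of $n$. This gives (6.1) again.

In the remaining case, Proposition 4.1 shows that $e_\alpha<\theta n$ for all but two points $\alpha',\alpha''$. Thus $e_{\alpha'}+e_{\alpha''}\ge(2-\theta_0/2)n$. After moving these two points to $0$ and $\infty$, we have $\nu\le\theta_0n$. Proposition 5.1 and (2.4) give
$$m_S(D,\xi)\le2h+C\log n. \tag{6.2}$$

Since $m^\flat\ll h$, this proves (b).

In the last case, $\alpha'$ and $\alpha''$ are exactly the points with $e_\alpha>n/2$. As $\xi$ and $S$ come from $K$, the numbers $e_\alpha$, computed in the original coordinate, are invariant under $\operatorname{Gal}(K'/K)$. Hence $[\alpha']+[\alpha'']$ is defined over $K$. Under the hypothesis of (c), therefore, (6.1) always holds. ∎

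*Proof of Theorem 0.2a,b.* For (a), we may assume that $\deg D\ge2$. Choose the two points above so as to include the geometrically rational ones. Then $m^\flat\ll n+1$ by Proposition 1.3. If $n$ is bounded, this gives $m_S(D,\xi)\le2h+O(1)$. Otherwise use (6.1) or (6.2), together with $n\ll h$.

For (b), Proposition 1.3 gives $m_S(D,\xi)\le h+C_2(n+1)$. This suffices if $C_2n\le h/2$. Otherwise Theorem 0.3c applies, since $D$ contains no effective divisor of degree 2 over $K$. It gives
$$m_S(D,\xi)\le\Bigl(2-\frac c{2C_2}\Bigr)h+O(1).\qquad∎$$

## §7. Examples

If $D$ is not covered by Theorem 0.2b, then one of the first two examples applies to it. This proves Theorem 0.2c.

**Example 7.1.** Suppose that $D$ contains a divisor $[\alpha]+[\alpha']$ defined over $K$. We may assume that both points are finite. Choose $x\in K$ such that $\gamma=(x-\alpha)/(x-\alpha')$ is transcendental, and define $\xi_i\in K$ by
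$$\frac{\xi_i-\alpha}{\xi_i-\alpha'}=\gamma^i.$$
Let $S$ contain the places under the zeros and poles of $\gamma$. Then $m_S(D,\xi_i)\ge2h_K(\xi_i)-O(1)$, and $h_K(\xi_i)\asymp\deg\xi_i\asymp i$. In particular, the hypothesis on $D$ in Theorem 0.3c is necessary.

**Example 7.2.** Suppose that $D$ contains a point $\alpha\in KF'\setminus K$, where $F'\supseteq F$ is a number field. Let $p$ split completely in $F'$, and let $S$ contain the places over $p$.

Let $H_s$ be the lattice of sections of the $s$th power of an ample line sheaf on $B$. An $F$-embedding $F'\to F\otimes\mathbb Q_p$ turns $\alpha$ into a quotient $s_1/s_0$, with $s_0\in H_l$ and $s_1\in H_l\otimes\mathbb Z_p$ for some $l$. For large $s$, the number
$$\kappa=\frac{\operatorname{rank}H_{s+l}}{2\operatorname{rank}H_s}$$
is arbitrarily close to $1/2$. Fix such an $s$.

For each $i$, the box principle gives a nonzero pair $(P,Q)\in H_s^2$ of size $O(p^{\kappa i})$ such that $s_0P\equiv s_1Q\pmod{p^i}$. Put
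$$\xi=P/Q,\qquad L=i\,\mu(M_K^\infty)\log p,\qquad\beta=-\sum_{v\mid p}\log\max\{\|P\|_v,\|Q\|_v\}\ge0.$$
Then
$$0\le h_K(\xi)\le\kappa L-\beta+O(1),\qquad m_S(D,\xi)\ge L-\beta-O(1).$$
Hence $m_S(D,\xi)\to\infty$ as $i\to\infty$, and $m_S(D,\xi)\ge h_K(\xi)/\kappa-O(1)$. So no exponent below 2 is possible.

**Example 7.3.** Let $B=\mathbb P^1_{\mathbb Z}$, let $D=[0]+[1]+[\infty]$, and let $\xi=(1+2t)^n$ with $n$ a power of 2. Let $S$ contain the fiber over 2 and the zero and pole of $1+2t$. Since $\xi\equiv1\pmod{2n}$, we have $m_S(D,\xi)\ge2h+c\log n$, while $h\asymp n$. So the logarithm in Theorem 0.3b is needed.

**Remark 7.4.** The Fubini–Study polarization of $\mathbb Q(t)$ is big, but it gives weight zero to $t=0$ and $t=\infty$. Let $\alpha$ be a real algebraic number of degree at least 3, with convergents $p_i/q_i$ and partial quotients $a_i$. Put $\Lambda=\log\min\{a_i,a_{i+1}\}$ and
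$$\xi=\frac{p_it^n+p_{i-1}}{q_it^n+q_{i-1}}.$$
From $\int\log\max\{|t|,R\}\,d\mu=\frac12\log(1+R^2)$, one gets
$$h\le\log q_i+\tfrac n2e^{-2\Lambda/n}+O(1),\qquad m_S(\alpha,\xi)\ge2h-ne^{-2\Lambda/n}-O(1).$$
Take $n$ to be a large multiple of $\sqrt{\log q_i}$. Theorem 0.3c for this polarization would then give $\Lambda\ll\sqrt{\log q_i}$. Roth's theorem gives only $\Lambda=o(\log q_i)$.

## References

**Baker, M.; Payne, S.; and Rabinoff, J.**
2013. On the structure of non-Archimedean analytic curves. *Contemp. Math.* 605, 93–121.

**Bombieri, E. and Cohen, P. B.**
1997. Siegel's lemma, Padé approximations and jacobians. *Ann. Scuola Norm. Sup. Pisa* (4) 25, 155–178.

**Bost, J.-B.**
1999. Potential theory and Lefschetz theorems for arithmetic surfaces. *Ann. Sci. École Norm. Sup.* (4) 32, 241–312.

**Dolce, P.**
2023. A note on some Diophantine inequalities over adelic curves. arXiv:2308.02998.

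**Dolce, P. and Zucconi, F.**
2021. On the generalisation of Roth's theorem. arXiv:2111.12409.

**Drasin, D.**
1987. Proof of a conjecture of F. Nevanlinna concerning functions which have deficiency sum two. *Acta Math.* 158, 1–94.

**Lang, S.**
1965. Report on diophantine approximations. *Bull. Soc. Math. France* 93, 177–192.

**Li, Y. and Zhao, G.**
2026. Explicit bounds for the number of solutions to Roth-type inequalities over adelic curves. arXiv:2611.06973.

**Moriwaki, A.**
2000. Arithmetic height functions over finitely generated fields. *Invent. Math.* 140, 101–142.

**Nehari, Z.**
1953. Some inequalities in the theory of functions. *Trans. Amer. Math. Soc.* 75, 256–286.

**Osgood, C. F.**
1985. Sometimes effective Thue–Siegel–Roth–Schmidt–Nevanlinna bounds, or better. *J. Number Theory* 21, 347–389.

**Steinmetz, N.**
1986. Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes. *J. Reine Angew. Math.* 368, 134–141.

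**Vojta, P.**
2021. Roth's theorem over arithmetic function fields. *Algebra Number Theory* 15, 1943–2017. Numbering follows the version of arXiv:1806.10737 dated 3 December 2020.

**Wang, J. T.-Y.**
1996. An effective Roth's theorem for function fields. *Rocky Mountain J. Math.* 26, 1225–1234.

**Yuan, X. and Zhang, S.-W.**
2021. Adelic line bundles on quasi-projective varieties. arXiv:2105.13587.
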